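# Collapse threshold of harmonically trapped attractive spin-orbit and Rabi coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the collapse threshold of an attractive spin-orbit (SO) and Rabi coupled Bose-Einstein condensate (BEC) described by the nonpolynomial Schrödinger equation (NPSE). For every SO coupling $\gamma$, Rabi coupling $\Gamma$ and trap strength $\lambda$, we prove that an energetically stable state satisfies $|g|N<1.37$ and $\lambda(gN)^2<\sqrt{30}$. The first bound is within 3% of optimal, and it excludes the reported increase of the threshold to 1.4. For strong SO coupling and a weak trap we determine the threshold exactly, as an explicit function of $|\Gamma|/\gamma^2$. This function bounds the limiting threshold for every trap strength. It never exceeds the scalar value $4/3$, and it vanishes at $|\Gamma|=\gamma^2$.

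## 1. Introduction

Raman lasers can tie the motion of a condensate to its pseudo-spin [1]. The resulting dispersion has one or two minima. This leads to stripe, plane-wave and zero-momentum phases [2] and, for attractive atoms, to smooth or striped solitons [3].

An attractive condensate survives only below a critical atom number. In a cigar-shaped trap the NPSE describes this effect, and for a free scalar soliton it gives the threshold $|g|N=4/3$ [4]. Simulations show that an optical lattice lowers this value [5].

For SO coupled condensates the evidence is divided. Salasnich and Malomed derived the coupled NPSEs and found numerically that the couplings lower the threshold [6], as did Chiquillo [7]. With an axial harmonic trap, Chiquillo later reported an increase to $|g|N=1.4$ at $\gamma=4$, $\Gamma=3$ [8]. Stabilization by SO coupling has also been predicted in related models [9, 10]. We know of no proved bound on the threshold of the coupled NPSEs for general couplings, and of no formula for it when both couplings act.

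Here we supply both. Theorem 1 bounds the threshold for all parameters. Theorem 2 gives its exact strong-coupling limit and identifies the stable states in that limit.

Two ideas come from earlier work. The envelope description goes back to the small-amplitude expansion of [3], and Ilan and Weinstein related a critical norm to an effective mass in periodic media [11]. In our setting the amplitude is not small, the nonlinearity is singular, and all stable states must be controlled. The use of an even and an odd trial function together is suggested by the bimodal design of columns against buckling [12].

Section 2 sets out the model. Section 3 derives inequalities for the density of a stable state. The theorems are stated and proved in Sec. 4, and Sec. 5 lists what remains open.

## 2. Theoretical model

### 2.1. Coupled NPSEs and stable states

We use the units of [6, 8], with equal interaction strengths $g<0$. Put $u=\sqrt{|g|}\,(\phi_1,\phi_2)^T$, $\rho=u^\dagger u$ and $m=\int\rho\,dx=|g|N$. The energy is

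$$E(u)=\langle u,(H_0+V)u\rangle+\int F(\rho)\,dx,\qquad F(\rho)=\rho\sqrt{1-\rho},\tag{1}$$

$$H_0=\tfrac12p^2-\gamma p\,\sigma_z+\Gamma\sigma_x-E_0,\qquad p=-i\partial_x,\qquad V=\tfrac12\lambda^2x^2 .$$

Here $\lambda\ge0$, and the constant $E_0$ makes the spectrum of $H_0$ start at zero. The energy norm is $\|u\|_E^2=\langle u,(H_0+V+1)u\rangle$. We shall use

$$F'(\rho)=\frac{1-\frac32\rho}{\sqrt{1-\rho}},\qquad A(\rho):=-4\rho F''(\rho)=\frac{\rho(4-3\rho)}{(1-\rho)^{3/2}}\ge4\rho .$$

A nonzero state is *stable* if $\max\rho<1$ and it is a local minimizer of $E$, in the energy norm, at fixed $m$. These are the ground and metastable states that imaginary-time propagation seeks. The *collapse threshold* $m_c(\gamma,\Gamma,\lambda)$ is the supremum of $m$ over stable states, or zero if there are none.

References [6–8] work in the class $\mathcal C=\{u_2=u_1^*\}$. All our results hold whether one minimizes over all spinors or only within $\mathcal C$.

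In both cases a stable state solves the stationary NPSE $\mathcal Lu=0$, where $\mathcal L=H_0+V+F'(\rho)-\mu$. Every allowed variation $v$ with $\mathrm{Re}\langle u,v\rangle=0$ satisfies

$$\langle v,\mathcal Lv\rangle+2\int F''(\rho)\,(\mathrm{Re}\,u^\dagger v)^2dx\ge0.\tag{2}$$

Since $F''<0$, it follows that $\mathcal L\ge0$. For $\mathcal C$, these statements use the fact that $\mathcal L$ commutes with the conjugation $u\mapsto\sigma_xu^*$, whose fixed set is $\mathcal C$.

The maps $x\mapsto-x$ and $u\mapsto i\sigma_zu$ preserve $\mathcal C$ and reverse the signs of $\gamma$ and $\Gamma$, respectively. So $m_c$ depends only on $|\gamma|$, $|\Gamma|$ and $\lambda$.

### 2.2. Reduction to envelopes

Consider a sequence with $\gamma\to\infty$, $\Gamma=-b_\gamma\gamma^2\le0$ and $b_\gamma\to b\in[0,\infty]$. Define

$$(D,\beta)=(1-b^2,\ b)\ \text{ for } b\le1,\qquad (D,\beta)=(1-1/b,\ 0)\ \text{ for } b>1.\tag{3}$$

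In this subsection $b\ne1$.

For $b<1$ the lower band has minima at $\pm p_0$, where $p_0=\gamma\sqrt{1-b_\gamma^2}$. The corresponding real unit spinors $\chi_+$ and $\chi_-=\sigma_x\chi_+$ have overlap $b_\gamma$. For $b>1$ there is one minimum, at $p_0=0$, with $\chi_+=(1,1)^T/\sqrt2$. In the basis $(\chi_+,\chi_+^\perp)$,

$$H_0(p_0+k)=\begin{pmatrix}k^2/2&-\gamma\nu k\\-\gamma\nu k&k^2/2+2p_0k+G\end{pmatrix},\tag{4}$$

where $(\nu,G)=(b_\gamma,2\gamma^2)$ for $b<1$ and $(\nu,G)=(1,2b_\gamma\gamma^2)$ for $b>1$.

Divide the squared off-diagonal entry by the product of the diagonal entries. For $b<1$ and $p\ge0$, the quotient is at most $4b_\gamma^2/(1+3b_\gamma^2)$. For $b>1$ it is at most $1/b_\gamma$ for all $p$. Both numbers stay away from 1. On these ranges, therefore, $H_0\ge c_0\,\mathrm{diag}(k^2,k^2+\gamma^2)$ with a fixed $c_0>0$. The half-line $p\le0$ is treated by symmetry.

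For $b<1$, define envelopes $a=(a_+,a_-)$ by $\hat a_\pm(p\mp p_0)=\chi_\pm^\dagger\hat u(p)$ on $\pm p>0$, and zero elsewhere. For $b>1$, put $a_+=\chi_+^\dagger u$ and $a_-=0$. If $\|u\|_E$ is bounded, the matrix bound shows that $a$ is bounded in $H^1$ and that

$$u=\sum_\pm a_\pm e^{\pm ip_0x}\chi_\pm+r,\qquad \|r\|_2=O(\gamma^{-1}),\quad\|r\|_\infty=O(\gamma^{-1/2}).\tag{5}$$

The last estimate uses Cauchy–Schwarz and $\int dk/(k^2+\gamma^2)=\pi/\gamma$.

The Schur complement of (4) is nonnegative and tends to $Dk^2/2$ locally uniformly. Hence, if the envelopes converge weakly to $a$,

$$\liminf\,\langle u,H_0u\rangle\ge\tfrac D2\|a'\|_2^2 .\tag{6}$$

Conversely, a smooth compactly supported envelope $v_+$ has the *lift*

$$\tilde v=e^{ip_0x}\big[v_+\chi_+-i(\gamma\nu/G)\,v_+'\chi_+^\perp\big].$$

The lift of $v_-$ is defined by the conjugation symmetry, and a pair is lifted by addition. Substitution in (4), together with (5), gives

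$$\langle\tilde v,H_0\tilde v\rangle\to\tfrac D2\|v'\|_2^2,\qquad\langle\tilde v,H_0u\rangle\to\tfrac D2\langle v',a'\rangle.\tag{7}$$

## 3. The stability inequalities

Let $u$ be stable, with arbitrary $\gamma,\Gamma,\lambda$. Take a real bounded Lipschitz function $h$ with $\int\rho h\,dx=0$. The variation $u_\epsilon=\sqrt{1+\epsilon h}\,u$ preserves $m$ and $\mathcal C$. Its SO, Rabi and trap energies are affine in $\epsilon$, and

$$|u_\epsilon'|^2=(1+\epsilon h)|u'|^2+\tfrac12\epsilon h'\rho'+\frac{\epsilon^2\rho h'^2}{4(1+\epsilon h)} .$$

If $\lambda>0$, minimality under translations gives $\int x\rho\,dx=0$. Recentring $u_\epsilon$ then lowers its energy by $\lambda^2\epsilon^2(\int x\rho h\,dx)^2/(2m)$. The total $\epsilon^2$ term must be nonnegative, so

$$\int\rho h'^2dx\ \ge\ \int\rho A(\rho)h^2dx+\frac{4\lambda^2}{m}\Big(\int x\rho h\,dx\Big)^2 .\tag{8}$$

Neither coupling appears in this inequality.

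Introduce the mass coordinate $s(x)=\int_{-\infty}^x\rho\in[0,m]$. For every real, continuous, piecewise $C^1$ function $P$ with $P(0)=P(m)=0$, and every real constant $e$, we claim that

$$\int_0^m\frac{P^2}{\rho^2}\,ds\ \le\ \int_{\mathbb R}\frac{P(s(x))^2}{\rho}\,dx\ \le\ \int_0^m\frac{(P'-e)^2}{A(\rho)}\,ds .\tag{9}$$

The first inequality is a change of variables on $\{\rho>0\}$. For the second, choose $h$ with $\int\rho h=0$, with $h'=-P/(\rho+\eta)$ on $|x|<1/\eta$, and with $h'=0$ elsewhere. Let $I_\eta=-\int Ph'dx$, so that $\int\rho h'^2\le I_\eta$. Integration by parts, Cauchy–Schwarz and (8) give

$$I_\eta=\int_0^m(P'-e)h\,ds\le\Big(\int_0^m\frac{(P'-e)^2}{A}\,ds\Big)^{1/2}I_\eta^{1/2}.$$

Letting $\eta\to0$ proves (9).

If $m\ge m_0>0$ and $m$ is bounded, there is a constant $C$, independent of $\gamma,\Gamma,\lambda$, such that

$$\int\rho A(\rho)\,dx\le C,\qquad\int\frac{\sin^4(\pi s/m)}{\rho}\,dx\le C.\tag{10}$$

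For the first bound, add (8) for $h=\cos(2\pi s/m)$ and $h=\sin(2\pi s/m)$.

For the second, take $e=0$ and $P=\sin^2[\pi(s-\epsilon)/(m-2\epsilon)]$ on $[\epsilon,m-\epsilon]$, with $P=0$ elsewhere. Since $A\ge4\rho$ and $P(s(x))$ has compact support, the right side of (9) is finite. It is at most $\frac14(\int P^2\rho^{-2}ds)^{1/2}(\int P'^4P^{-2}ds)^{1/2}$. The middle term of (9) is therefore at most $\frac1{16}\int P'^4P^{-2}ds\le C$. Now let $\epsilon\to0$ and use Fatou's lemma.

## 4. Analytical results

### 4.1. Arbitrary couplings

**Theorem 1.** *For all $\gamma,\Gamma$ and $\lambda\ge0$, every stable state satisfies*

$$|g|N<1.37,\qquad\lambda\,(gN)^2<\sqrt{30}.$$

Stable scalar solitons exist for every $|g|N<4/3$ [4]. So the best constant in the first bound lies between $4/3$ and $1.37$.

*Proof.* We first show that, for $0\le r\le2/3$ and $0<\rho<1$,

$$\frac1{A(\rho)}\le\frac{c(r)}\rho-d(r),\tag{11}$$

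$$c(r)=\frac{\sqrt{1-r}\,(4-4r+\frac32r^2)}{(4-3r)^2},\qquad d(r)=\frac{\sqrt{1-r}\,(3-\frac32r)}{(4-3r)^2}.$$

Regard $1/A$ as a function of $z=1/\rho\ge1$. The right side of (11) is its tangent at $z=1/r$. The derivative $c'(r)=r\,d'(r)$ has the sign of $8-12r+3r^2$. Thus $1/A$ is concave for $z>1/r_1$ and convex for $1<z<1/r_1$, where $r_1=2-2/\sqrt3>2/3$.

The tangent lies above the concave part. At $z=1$, where $1/A=0$, its value $c-d$ has the sign of $(1-r)(1-\frac32r)\ge0$. It therefore lies above the convex part too. The case $r=0$ follows by continuity.

Next we construct a continuous, piecewise linear function $\mathbf p:[0,68]\to\mathbb R^2$ with $\mathbf p(0)=0$. On successive intervals of length $\delta_j$ its slope is $\mathbf q_j+\mathbf e$, where $\mathbf e=(0,24)$. Table 1 lists these data, the value $\mathbf p_j$ at the right end of each interval, and a tangent parameter $r_j$.

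**Table 1.** Trial function. The numbers $U_j$ are rounded up and $W_j$ down.

| $j$ | $\delta_j$ | $\mathbf q_j$ | $\mathbf p_j$ | $r_j$ | $U_j$ | $W_j$ |
|---|---|---|---|---|---|---|
| 1 | 1 | (0, 0) | (0, 24) | – | 0 | 0 |
| 2 | 2 | (5, 4) | (10, 80) | 0 | 0.109 | 15 |
| 3 | 3 | (10, 7) | (40, 173) | 0.1 | 0.293 | 88 |
| 4 | 4 | (17, 9) | (108, 305) | 0.1 | 0.600 | 292 |
| 5 | 5 | (25, 10) | (233, 475) | 0.2 | 0.979 | 757 |
| 6 | 5 | (34, 7) | (403, 630) | 0.3 | 1.201 | 1337 |
| 7 | 6 | (43, 3) | (661, 792) | 0.3 | 1.758 | 2474 |
| 8 | 6 | (51, −4) | (967, 912) | 0.4 | 2.044 | 3723 |
| 9 | 6 | (57, −14) | (1309, 972) | 0.5 | 2.378 | 5261 |
| 10 | 6 | (59, −28) | (1663, 948) | 0.5 | 2.531 | 6514 |
| 11 | 6 | (57, −43) | (2005, 834) | 0.6 | 2.942 | 8393 |
| 12 | 6 | (48, −59) | (2293, 624) | 2/3 | 3.252 | 10019 |
| 13 | 6 | (33, −72) | (2491, 336) | 2/3 | 3.304 | 10865 |
| 14 | 6 | (12, −80) | (2563, 0) | 2/3 | 3.334 | 11334 |
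| Sum | 68 | | | | 24.725 | 61072 |

Extend $\mathbf p$ to $[0,136]$ with its first component even and its second odd about $68$. Then $\mathbf p(136)=0$. With $\mathbf q=\mathbf p'-\mathbf e$, both $|\mathbf p|$ and $|\mathbf q|$ are symmetric about $68$.

Put $\ell=m/136$. Apply (9) to both components of $\ell\,\mathbf p(s/\ell)$ and add. Then use (11) and maximize the resulting quadratic in $1/\rho$ at each point. This gives

$$0\le\int_0^{136}\Big(\frac{|\mathbf q|^2}{A}-\frac{\ell^2|\mathbf p|^2}{\rho^2}\Big)dy\le2\sum_{j\ge2}\Big(\frac{U_j}{4\ell^2}-W_j\Big),$$

$$U_j=c(r_j)^2|\mathbf q_j|^4\int_j\frac{dy}{|\mathbf p|^2},\qquad W_j=d(r_j)|\mathbf q_j|^2\delta_j .$$

The first interval contributes a nonpositive amount and has been dropped. On the others the integral is elementary:

$$\int_j\frac{dy}{|\mathbf p|^2}=\frac{\delta_j}{\mathbf p_{j-1}\cdot\mathbf p_j}\,\frac{\arctan t_j}{t_j},\qquad t_j=\frac{|\mathbf p_{j-1}\times\mathbf p_j|}{\mathbf p_{j-1}\cdot\mathbf p_j}.$$

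The entries of the table follow by arithmetic, using $\arctan t\le t-t^3/3+t^5/5$. Hence

$$m^2\le68^2\times\frac{24.725}{61072}<1.8721<1.37^2 .$$

For the trap bound, take $h$ in (8) with zero mean and $dh/ds=s(m-s)/2$. Since $\rho<1$, the left side of (8) is less than $\int(dh/ds)^2ds=m^5/120$. Both $h$ and $x-s$ increase with $s$, so Chebyshev's integral inequality gives $\int xh\,ds\ge\int sh\,ds=m^5/120$. Then (8) yields $\lambda^2m^4<30$. ∎

In particular, no stable state has $|g|N=1.4$. One possible source of that value is the normalization in Sec. 3 of [8]. If its constant $d$ is applied to the reduced wave function $\Phi$, the result is $\int|\Phi|^2=1/2$, which halves the actual nonlinearity.

The proof of the bound 1.37 does not use the form of $V$. It holds for any axial potential bounded below, including an optical lattice.

### 4.2. The threshold at strong SO coupling

An overbar denotes the average over $\theta\in[0,2\pi]$. With $D$ and $\beta$ from (3), define

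$$F_\beta(n)=\overline{F\big(n(1+\beta\cos\theta)\big)},\qquad S(n)=F_\beta(n)/n,$$

$$\mathcal M(n_0)=\sqrt D\int_0^{n_0}\frac{dn}{\sqrt{2[S(n)-S(n_0)]}},\qquad M(b)=\sup_{0<n_0<1/(1+\beta)}\mathcal M(n_0).\tag{12}$$

**Theorem 2.** *Consider any sequence of parameters with $|\gamma|\to\infty$ and $|\Gamma|/\gamma^2\to b\in[0,\infty]$.*

*(i) For arbitrary trap strengths, $\limsup m_c\le M(b)$.*

*(ii) If also $\lambda\to0$, with $\lambda=0$ allowed, then $m_c\to M(b)$.*

*(iii) If $0<b<1$, stable states with $m$ bounded away from zero become stripes of contrast $b$. Precisely, after translations and along a subsequence, $\rho(x)-n(x)[1+b\cos(2p_0x+\alpha)]\to0$ uniformly, for some positive function $n$ and some constant $\alpha$.*

For $\beta=0$, put $\mu=\sqrt{1-n_0}$. The integral in (12) is then $\frac{2\sqrt2}3(1+2\mu)\sqrt{1-\mu}$, whose maximum is $4/3$.

For $\beta>0$, Jensen's inequality with weight $(1+\beta\cos\theta)^2$ gives

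$$-S'(n)=\overline{\left[\frac{(1+\beta\cos\theta)^2}{2\sqrt{1-n(1+\beta\cos\theta)}}\right]}\ge\frac{1+\beta^2/2}{2\sqrt{1-Bn}},\qquad B=\frac{1+3\beta^2/2}{1+\beta^2/2}.$$

Integrating and rescaling $n$ by $B$ reduces (12) to the case $\beta=0$. We obtain

$$M(b)\le\frac43\sqrt{\frac{1-b^2}{1+\frac32b^2}}\quad(0\le b\le1),\qquad M(b)=\frac43\sqrt{1-\frac1b}\quad(b\ge1).\tag{13}$$

Thus $M(0)=M(\infty)=4/3$, $M(1)=0$, and $M(b)<4/3$ for $0<b<\infty$. By passing to subsequences, Theorem 2 also gives

$$\lim_{|\gamma|\to\infty}\ \sup_{\Gamma,\lambda}\,m_c=\frac43 .$$

At the ratio $b=3/16$ used in [8], the limiting threshold is below $1.28$.

### 4.3. Proof of (i) and (iii) for $b\neq1$

Take stable states with $m\ge m_0>0$. We pass to subsequences without comment.

*Step 1: compactness.* By Theorem 1, $m$ and $\lambda$ are bounded. Test $\mathcal L\ge0$ with a Gaussian times $e^{ip_0x}\chi_+$. Since $F'\le1$, this gives $\mu\le1+\lambda/2$.

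The bound $|F'|^3\le C(1+\rho A)$ and (10) control $\int\rho|F'|$. The identity $\langle u,\mathcal Lu\rangle=0$ then bounds $\|u\|_E$ and $|\mu|$.

Translate $u$ so that $s(0)=m/2$. Since $\rho<1$, the second bound in (10) controls the length of $\{\epsilon<s<m-\epsilon\}$ for each $\epsilon>0$. So no mass escapes to infinity. As $\int V\rho$ is bounded, the translated traps converge locally uniformly to a convex function $\frac12(\lambda x+\xi)^2$, still called $V$. Everything up to this point also holds for $b=1$.

For $b\ne1$, equation (5) and $\beta<1$ give $|a|^2\le C(\rho+|r|^2)$. The envelopes therefore converge in $L^2$ and, by the $H^1$ bound, uniformly. Call the limit $a$ and put $n=|a|^2$. Then $\int n=\lim m$ and

$$\rho(x)-R(x,2p_0x)\to0\ \text{ uniformly},\qquad R(x,\theta)=n+2\beta\,\mathrm{Re}(a_+a_-^*e^{i\theta}).\tag{14}$$

*Step 2: the limit equation.* Bounded continuous functions of $\rho$ converge weakly to their $\theta$-averages, and the same holds after multiplication by $e^{\pm2ip_0x}$. Truncation and (10) give

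$$\int\overline{RA(R)}\,dx<\infty.\tag{15}$$

Since $F'(\rho)$ is bounded in $L^3_{\rm loc}$, the averaging applies to it as well. Testing $\mathcal Lu=0$ with lifts and using (7), we find

$$-\tfrac D2a_\pm''+(V-\mu)a_\pm+\overline{F'(R)\,(a_\pm+\beta a_\mp e^{\mp i\theta})}=0 .\tag{16}$$

In particular $a\in C^1$.

Suppose that $R(x_0,\theta_0)=1$. Since $R\le1$, nearby we have $1-R\le C[\,|x-x_0|+(\theta-\theta_0)^2]$. The integrand in (15) is then at least a positive multiple of $1/|x-x_0|$, a contradiction. Hence $\max R<1$, and $F''(\rho)$ is uniformly bounded along the sequence.

By (10), (14) and Fatou's lemma, $\int\sin^4(\pi s/m)\,n^{-1}dx<\infty$, where now $s=\int_{-\infty}^xn$. Since $a\in C^1$, this rules out a zero of $n$ where $0<s<m$. Uniqueness for the linear differential equation (16) rules out vanishing on a half-line. So $n>0$ everywhere.

*Step 3: the two envelopes have equal weight.* An integration by parts in $\theta$ turns (16) into

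$$(L-w|a_\mp|^2)\,a_\pm=0,\qquad L=-\tfrac D2\partial_x^2+V-\mu+\overline{F'(R)},$$

$$w=-2\beta^2\,\overline{F''(n+2\beta|a_+a_-|\cos\theta)\sin^2\theta}\ \ge\ \beta^2 .$$

These equations have real coefficients. Two $H^1$ solutions of one such equation have zero Wronskian. So each $a_\pm$ is real up to a constant phase, and we remove these phases by shifting $\theta$. If $\beta=0$, both envelopes are multiples of one real function.

Let $\beta>0$. In the class $\mathcal C$ we have $|a_+|=|a_-|$ by definition. Otherwise, insert in (2) the lift of $(0,if)$, with $f$ real, smooth and compactly supported. The constraint is met after subtracting an $o(1)$ multiple of $u$. The quantity $\mathrm{Re}\,u^\dagger v$ has the limiting form $\beta a_+f\sin\theta$. Hence $L-wa_+^2\ge0$, and by symmetry $L-wa_-^2\ge0$.

Test the first inequality with $a_+$ and the second with $a_-$, and add. The result is

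$$-\int w\,(a_+^2-a_-^2)^2dx\ge0 .$$

So $|a_+|=|a_-|$. With (14) this proves (iii).

In all cases $\varphi=\sqrt n$ now solves

$$-\tfrac D2\varphi''+[V+F_\beta'(\varphi^2)-\mu]\varphi=0,\qquad n_0:=\max n<\frac1{1+\beta}.\tag{17}$$

*Step 4: the mass.* Equation (17) has the first integral

$$\tfrac D2\varphi'^2=F_\beta(n)+(V-\mu)n+\Pi,\qquad\Pi(x)=\int_x^\infty V'n\,dx .$$

Finite energy forces $\Pi(-\infty)=0$. Since $V'$ is nondecreasing, $\Pi\ge0$.

In the mass coordinate, $\varphi'/\varphi=n_s/2$ and $\varphi''/\varphi=nn_{ss}/2+n_s^2/4$. Combining (17) with its first integral gives

$$\tfrac D4n_{ss}=S'(n)-\Pi/n^2\le S'(n)<0 .$$

Thus $n$ rises from $0$ to $n_0$ and falls back to $0$. On each side, multiplication by $n_s$ and integration from the maximum give $\frac D8n_s^2\ge S(n)-S(n_0)$. Integrating $ds=dn/|n_s|$ over both sides yields $\lim m\le\mathcal M(n_0)\le M(b)$. ∎

### 4.4. Proof of (i) and (ii) for $b=1$

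We must show that $m_c\to0$. Suppose there are stable states with $m\ge m_0>0$, and use the bounds of Step 1.

The symbol $H_0(\gamma k)/\gamma^2$ converges uniformly to $k^2/2+1-k\sigma_z-\sigma_x$. This matrix is nonnegative and grows quadratically. It is singular only at $k=0$, where its kernel is $\{\sigma_x=1\}$. Hence, for each $\eta>0$, the matrix $k^2+1-\sigma_x$ is at most $\eta$ plus a constant multiple of it. With $\tau=u^\dagger\sigma_xu$, the energy bound gives

$$\|u'\|_2=o(\gamma),\qquad\int(\rho-\tau)\,dx\to0 .$$

Let $O=h+h'\sigma_y/(2\gamma)$ with $h=\arctan x+h_0$. Choose the constant $h_0$, which stays bounded, so that $\langle u,Ou\rangle=0$. The variation $v=Ou$ preserves $\mathcal C$. Subtracting $\mathrm{Re}\langle O^2u,\mathcal Lu\rangle=0$ and integrating by parts gives

$$\langle v,\mathcal Lv\rangle=\int\Big[\tfrac12|O'u|^2-\big(1-\tfrac12b_\gamma\big)h'^2\tau+\frac{h'^2}{2\gamma}\,\mathrm{Im}(u^\dagger\sigma_zu')\Big]dx\ \to\ 0 .$$

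Since $F''\le-1$, inequality (2) forces $\int\rho^2h^2\to0$.

However, a fixed interval carries mass at least $m_0/2$. Within it, the set $\{|h|<\eta\}$ has length $O(\eta)$, and so has mass $O(\eta)$. For small $\eta$, Cauchy–Schwarz on the rest of the interval bounds $\int\rho^2h^2$ away from zero. This is a contradiction. ∎

### 4.5. Proof of (ii) for $b\ne1$

It remains to construct stable states with mass close to $M(b)$. The function $\mathcal M$ is smooth and tends to zero as $n_0\to0$. By the mean value theorem, we can choose $n_0$ with $\mathcal M'(n_0)>0$ and with $m_*=\mathcal M(n_0)$ as close to $M(b)$ as we wish.

Let $\varphi_*$ be the soliton of (17) with $V=0$ and peak density $n_0$. It has mass $m_*$ and chemical potential $\mu=S(n_0)<1$, and $dm_*/d\mu<0$.

*The scalar problem.* We use the standard slope argument [13]. Define

$$K_*(\varphi)=\int\Big[\tfrac D2\varphi'^2+F_\beta(\varphi^2)-\mu\varphi^2\Big]dx+\kappa\,(\|\varphi\|_2^2-m_*)^2 .$$

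The linearization $L_+$ of (17) has kernel spanned by $\varphi_*'$, which changes sign once. So $L_+$ has exactly one negative eigenvalue. Its essential spectrum starts at $1-\mu>0$, and $\langle\varphi_*,L_+^{-1}\varphi_*\rangle=\frac12dm_*/d\mu<0$.

Fix $\kappa$ so large that $1+4\kappa\langle\varphi_*,L_+^{-1}\varphi_*\rangle<0$. Then the second variation $L_++4\kappa|\varphi_*\rangle\langle\varphi_*|$ of $K_*$ is coercive on the complement of $\varphi_*'$.

On a bounded set of $H^1$, closeness in $L^2$ implies closeness in $L^\infty$. By Taylor's theorem, on such a set the translates of $\varphi_*$ are the only minimizers of $K_*$ in a small $L^2$ neighbourhood of these translates.

*The spinor problem.* Put

$$K(u)=E(u)-\mu\|u\|_2^2+\kappa(\|u\|_2^2-m_*)^2 .$$

Let $\mathcal O$ be the set of envelopes $\varphi_*(x-x_0)\zeta$ with $\zeta$ a constant unit vector. Consider, among all spinors or within $\mathcal C$, the set

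$$\mathcal B=\{u:\ \|u\|_E\le R_0,\ \ \mathrm{dist}_{L^2}(a,\mathcal O)\le\delta\}.$$

We have $K\ge\|u\|_E^2-2\|u\|_2^2$. We can therefore fix $R_0$ so that $K\le K_*(\varphi_*)+1$ and $\|u\|_2^2\le m_*+1$ imply $\|u\|_E<R_0$. We then take $\delta$ small. By (5), $\max\rho$ stays away from 1 on $\mathcal B$ for large $\gamma$.

Lift compactly supported approximations of $\varphi_*(1,1)/\sqrt2$, or of $\varphi_*$ if $b>1$. These lifts belong to $\mathcal C$. By (7), averaging and $\lambda\to0$,

$$\limsup\ \inf_{\mathcal B}K\le K_*(\varphi_*).\tag{18}$$

Mass that escapes to infinity raises $K$. Indeed, translate a sequence in $\mathcal B$ so that its nearest points in $\mathcal O$ have $x_0=0$. Outside a large interval $\rho$ is uniformly small, so $F(\rho)-\mu\rho\ge\frac12(1-\mu)\rho$ there. An escaping mass $t$ lowers the penalty term by at most $C\kappa(\delta+o(1))t$. For small $\delta$ its net cost is therefore at least $\frac14(1-\mu)t$.

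For fixed large $\gamma$, the infimum over $\mathcal B$ is attained. If $\lambda>0$, this follows from the compactness provided by the trap. If $\lambda=0$, it follows from translation invariance, weak lower semicontinuity and the preceding paragraph.

Now let $\gamma\to\infty$. Drop the nonnegative trap energy of the minimizers and translate them as above. Let $a$ be the weak limit of their envelopes, and let $t$ be the escaping mass.

Concavity of $F$ and $2|a_+a_-|\le|a|^2$ give $\overline{F(R)}\ge F_\beta(|a|^2)$. Together with (6), this yields

$$\liminf K\ \ge\ K_*(|a|)+\tfrac D2\int\Big[\,|a'|^2-(|a|')^2\Big]dx+\tfrac14(1-\mu)t .$$

Compare this with (18). We find that $t=0$, that $|a|$ is a translate of $\varphi_*$, and that $a/|a|$ is constant. Thus the envelopes converge to $\mathcal O$ in $L^2$.

For large $\gamma$ the minimizers are therefore interior points of $\mathcal B$. At fixed norm, $K$ and $E$ differ by a constant, so these minimizers are stable states. Their masses tend to $m_*$. Hence $\liminf m_c\ge M(b)$, which with (i) proves (ii). ∎

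## 5. Summary and outlook

In the coupled NPSEs, no choice of SO coupling, Rabi coupling or axial trap raises the collapse threshold by as much as 3% above $4/3$. At strong SO coupling and weak confinement the threshold tends to $M(|\Gamma|/\gamma^2)$. Two effects lower it: the increased effective mass $1/D$, and the density peaks of the stripes, which stability enforces when $0<b<1$.

We have not proved the bound $4/3$ itself for finite couplings. The interval between $4/3$ and $1.37$ remains open there, and Theorem 2 gives no rate of convergence. Our results concern energetic stability, so they do not exclude long-lived excited states with more atoms. Unequal scattering lengths and the three-dimensional Gross-Pitaevskii equation are natural next cases.
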